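# Block shattering, minimax regret and minimax redundancy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider sequential probability assignment with side information under logarithmic loss. For every class of experts on a fixed finite alphabet and every horizon $n$, we determine the minimax regret up to one factor $\log n$. The answer is combinatorial. Give $n/d$ rounds to each node of a shattered tree of depth $d$, and let $\tau_d$ be the largest total variation distance that can be secured between the two alternatives at every node. Then the minimax regret is governed by $\max_d d\tau_d$ and the minimax redundancy by $\max_d d\tau_d^2$. No growth condition is needed, and probabilities may be arbitrarily close to $0$ or $1$. The factor $\log n$ cannot be removed from this characterization. The upper bound comes from a sequential form of the aggregation-of-leaders method of Rakhlin, Sridharan and Tsybakov. Beyond the Donsker regime, it gives optimal rates that are polynomially smaller than the earlier bounds. We also show that entropy in a single continuous metric, however chosen, cannot determine the regret.

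## 1. Introduction

Let $\mathcal X$ be any set and let $\mathcal Y$ be an alphabet of $K\ge2$ letters. An *expert* $f$ assigns to each context $x\in\mathcal X$ a probability distribution $f(\cdot|x)$ on $\mathcal Y$. In each of $n$ rounds, a forecaster sees a context $x_t$, announces a distribution $\hat p_t$ on $\mathcal Y$ with positive entries, sees a letter $y_t$, and loses $-\log\hat p_t(y_t)$. For a nonempty class $\mathcal F$ of experts, the *minimax regret* is
$$
V_n(\mathcal F)=\inf_{\hat p}\ \sup_{x_{1:n},\,y_{1:n}}\ \sup_{f\in\mathcal F}\ \sum_{t=1}^n\log\frac{f(y_t|x_t)}{\hat p_t(y_t)} .
$$
If the letters are drawn from one of the experts, the corresponding quantity is the *minimax redundancy*
$$
W_n(\mathcal F)=\inf_{\hat p}\ \sup\ \mathbb E\sum_{t=1}^n\log\frac{f(Y_t|x_t)}{\hat p_t(Y_t)},\qquad Y_t\sim f(\cdot|x_t).
$$
Here the supremum is over $f\in\mathcal F$ and over all rules that choose $x_t$ from the earlier letters. These are the misspecified and well-specified versions of one problem, and $W_n\le V_n$.

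Which property of $\mathcal F$ determines $V_n(\mathcal F)$? For square loss, the rates are determined by sequential entropy [18]. For logarithmic loss, the question goes back to [8, 16] and was posed with side information in [19]. The difficulty is that the loss has unbounded slope and curvature near zero.

Bilodeau, Foster and Roy [6] showed that entropy in the usual metric does not determine $V_n$. Jia, Polyanskiy and Rakhlin [11] used the entropy of the square roots $\sqrt f$. When it grows like $\varepsilon^{-p}$ with $p\le2$, their bounds match up to logarithms. For $p>2$, their general lower and upper bounds are $n^{p/(p+2)}$ and $n^{1-1/p}$. To our knowledge, no geometric or combinatorial quantity was known to determine $V_n$ for all classes.

We give such a quantity. It uses a family of metrics on $[0,1]$: the total variation distances between blocks of $m$ coin tosses. For $m=1$ this is the usual metric, and for large $m$ it behaves like a multiple of the Hellinger metric. Our result says that a simple adversary is nearly optimal against every class. It walks down a shattered tree and runs one two-point test at each node.

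The matching forecaster follows the idea of Rakhlin, Sridharan and Tsybakov [21], who treated square loss with i.i.d. data. One splits the class into cells at a critical radius, computes a leader in each cell, and aggregates the leaders. Curvature is used only between cells, and the problem inside a cell is linear. Our leaders are built from a chain of approximations that starts in the Hellinger metric and ends in the usual one.

Section 3 presents the forecaster and the main theorems, and Section 4 treats contexts known in advance. Lower bounds are in Section 5. Sections 6 and 7 relate the results to other methods and to the literature. The proofs occupy Sections 8–10 and the Appendix.

## 2. Notation

Let $\mathcal G$ be a class of real functions on a set $\mathcal Z$. A *tree of depth $d$* is a complete binary tree with $d$ levels of nodes, each labelled by a triple $(z;a,b)$ with $z\in\mathcal Z$ and $a<b$. The class *shatters* the tree if every path $\xi\in\{-1,1\}^d$ has a function $g_\xi\in\mathcal G$ such that $g_\xi(z)\ge b$ at each node where the path goes up, and $g_\xi(z)\le a$ at each node where it goes down.

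The dimension $\operatorname{sfat}_\gamma(\mathcal G)$ is the largest depth of a shattered tree with $b-a\ge\gamma$ at all nodes, and $\operatorname{sfat}_\gamma(\emptyset)=-1$. We regard $\mathcal F$ and $\sqrt{\mathcal F}=\{\sqrt f:f\in\mathcal F\}$ as classes of functions on $\mathcal X\times\mathcal Y$.

For $a,b\in[0,1]$ put
$$
\rho_m(a,b)=\operatorname{TV}\big(\operatorname{Ber}(a)^{\otimes m},\operatorname{Ber}(b)^{\otimes m}\big).
$$
For $1\le d\le n$, let $\tau_d$ be the supremum of $\min_{\text{nodes}}\rho_{\lfloor n/d\rfloor}(a,b)$ over the trees of depth $d$ shattered by $\mathcal F$. Set $\tau_d=0$ if there is no such tree. The two *block complexities* of $\mathcal F$ are
$$
\Psi_n(\mathcal F)=\max_{1\le d\le n}d\,\tau_d,\qquad \Phi_n(\mathcal F)=\max_{1\le d\le n}d\,\tau_d^2 .
$$
At a node we write $\Delta=b-a$ and $\sigma^2=\max_{\theta\in[a,b]}\theta(1-\theta)$.

A *predictor* reads points $z_1,z_2,\dots$ and outputs at step $i$ a number that depends only on $z_1,\dots,z_i$. A *query* is a pair $i=(t,y)$. The $N=Kn$ queries are ordered by $t$ and then by $y$, and we write $z_i=(x_t,y)$ and $f_i=f(y|x_t)$.

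Let $w=(w_i)$ be a positive array whose entries in round $t$ depend only on $x_1,\dots,x_t$. Then $P_w$ denotes the forecaster that predicts in proportion to $w_{(t,\cdot)}$. The same symbol denotes the probability that it gives to $y_{1:n}$, and $P_f$ is defined likewise. A mixture of forecasters is again a forecaster.

Logarithms are natural. The letter $C$ denotes absolute constants that may change from line to line.

## 3. Main results

Fix an integer $A$ with $8\Psi_n(\mathcal F)<A\le n$, and put
$$
\gamma=\sqrt{2A/n},\qquad \Lambda=\log(4N)+4 .
$$
The forecaster is built in three steps. The set $\mathcal C$ and the distributions $\pi_k$ used below are constructed in Section 9.

*Step 1: cells.* Let $\mathcal C$ be a finite set of $[0,1]$-valued predictors such that, for every $f\in\mathcal F$ and every context sequence, some $c\in\mathcal C$ satisfies
$$
|\sqrt{f_i}-c_i|\le\gamma\quad\text{for all queries } i. \tag{1}
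$$
The experts satisfying (1) form the cell of $c$.

*Step 2: leaders.* Fix $c\in\mathcal C$. Let $k_i$ be the largest $k\ge1$ with $c_i\ge24\cdot2^k\gamma$, and let $k_i=0$ if there is none. Define $k^*$ in the same way with $1$ in place of $c_i$. Put
$$
\beta_i=\gamma\min\{2,\Lambda2^{-k_i}\},\qquad g_i=(c_i+\beta_i)^2 .
$$
For $1\le k\le k^*$, the distribution $\pi_k$ is a prior on $[-1,1]$-valued predictors $v^k$. These are run on the points $(z_i,c_i)$ with $k_i\ge k$, and they aim to approximate $(\sqrt{f_i}-c_i)/\gamma$ to accuracy about $2^{-k}$. Let $\pi_0$ be the point mass at $v^0\equiv0$. A pair $(v^k,v^{k-1})$ defines the array
$$
\theta_{k,i}=2\cdot4^k\log\frac{c_i+\beta_i+\gamma v^k_i}{c_i+\beta_i+\gamma v^{k-1}_i}\quad\text{if }k\le k_i,\qquad \theta_{k,i}=0\quad\text{otherwise.} \tag{2}
$$
The leader of the cell is the mixture
$$
\tilde P_c=\Big(1-\sum_{k=1}^{k^*}2^{-k-1}\Big)P_g+\sum_{k=1}^{k^*}2^{-k-1}\,\mathbb E_{\pi_k\otimes\pi_{k-1}}P_{g\exp(\theta_k)} . \tag{3}
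$$

*Step 3: aggregation.* Put $\tilde P=|\mathcal C|^{-1}\sum_{c\in\mathcal C}\tilde P_c$.

**Definition.** We call $\tilde P$ the *sequential aggregation-of-leaders forecaster*.

Its guarantee is the following oracle inequality.

**Theorem 1.** *For every class $\mathcal F$, every integer $A$ with $8\Psi_n(\mathcal F)<A\le n$, and all sequences $x_{1:n},y_{1:n}$,*
$$
-\log\tilde P\le\inf_{f\in\mathcal F}\,(-\log P_f)+CKA\log(Kn).
$$

**Remarks.**

1. The chain stops at a depth $k_i$ that depends on the query. At that depth, an error $2^{-k_i}\gamma$ in $\sqrt{f_i}$ is an error of order $\gamma^2$ in $f_i$. Such errors cost only $O(KA)$ in total. Rare letters therefore need fewer links than frequent ones.
2. The components of (3) need not be close to any expert. Each magnifies one link of the chain by $4^k$, so that the cost of identifying that link is divided by $4^k$.

Together with the lower bounds of Section 5, this gives the characterization.

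**Theorem 2.** *For every class $\mathcal F$ and every $n\ge1$:*

(i) $\ (\log2)\,\Psi_n(\mathcal F)\le V_n(\mathcal F)\le CK\,(1+\Psi_n(\mathcal F))\log(Kn)$;

(ii) $\ \frac1{16}\,\Phi_n(\mathcal F)\le W_n(\mathcal F)\le C\,(1+\Phi_n(\mathcal F))\,(K+\log n)$.

By Lemma 7 below, $\Psi_n$ agrees up to absolute constants with
$$
\max_{d\le n}\ \sup_{\substack{\text{shattered trees}\\ \text{of depth }d}}\ \min_{\text{nodes}}\ \min\Big\{d,\ n\Delta,\ \sqrt{nd}\,\frac\Delta\sigma\Big\}.
$$
Thus both the gap $\Delta$ and the standardized gap $\Delta/\sigma$ matter, and they must be large on the same tree.

We next consider polynomial growth.

**Theorem 3.** *Let $K=2$, $B\ge1$ and $0<p/2\le r\le p$. Suppose that, for all $\varepsilon>0$,*
$$
\operatorname{sfat}_\varepsilon(\mathcal F)\le B\varepsilon^{-r},\qquad \operatorname{sfat}_\varepsilon(\sqrt{\mathcal F})\le B\varepsilon^{-p}.
$$
*Put*
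$$
\kappa=\frac p{p+2}\quad\text{if }p\le2,\qquad \kappa=1-\frac1{r+2-2r/p}\quad\text{if }p>2 .
$$
*Then, for a constant $C'$ depending only on $B,r,p$,*
$$
V_n(\mathcal F)\le C'n^\kappa\log(2n),\qquad W_n(\mathcal F)\le C'n^{p/(p+2)}\log(2n).
$$
*For every such pair $(r,p)$ with $p>2$, some class $\mathcal F_{r,p}$ satisfies the assumptions and has $V_n(\mathcal F_{r,p})\ge n^\kappa/C'$ for all $n$.*

The restriction on $r$ loses nothing. Up to constants, the first assumption implies the second with $p=2r$, and the second implies the first with $r=p$.

## 4. Contexts known in advance

Let $V_n^{\rm fix}(\mathcal F)$ be the minimax regret when the forecaster is told $x_1,\dots,x_n$ beforehand, maximized over these contexts. Define $\Psi_n^{\rm fix}$ like $\Psi_n$, but allow only trees in which all nodes of one level carry the same label. These are shattered sets in the ordinary, non-sequential sense.

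**Theorem 4.** *For every class $\mathcal F$ and every $n\ge1$,*
$$
(\log2)\,\Psi_n^{\rm fix}(\mathcal F)\le V_n^{\rm fix}(\mathcal F)\le CK\,(1+\Psi_n^{\rm fix}(\mathcal F))\log^3(Kn).
$$

## 5. Lower bounds

The first result holds for every class.

**Theorem 5.** *Suppose that $\mathcal F$ shatters a tree of depth $d\le n$ with $\rho_{\lfloor n/d\rfloor}(a,b)\ge\tau$ at every node. Then*
$$
V_n(\mathcal F)\ge d\log(1+\tau),\qquad W_n(\mathcal F)\ge d\tau^2/16 .
$$

Three examples show how sharp Theorem 2(i) is. In each, $\mathcal X$ is infinite, and we use the inequality $e^{V_n}\ge\sum_{y_{1:n}}\sup_fP_f$ along $n$ distinct contexts.

- For $K=2$ and the class of all deterministic experts, $\Psi_n=n$ and $V_n=n\log2$. So the lower bound is attained.
- For $K=2$, take the deterministic experts that predict the letter $1$ on at most $d\le n$ contexts. Then $\Psi_n=d$ and $V_n\ge d\log(n/d)$. So the logarithm is needed.
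- Take all experts with $f(y|x)\le2/K$. Then $V_n\ge n\log2$, while $\rho_m\le m\Delta$ gives $\Psi_n\le2n/K$. So the factor $K$ is needed.

The next theorem explains why we use a family of metrics. For $K=2$ we identify $f$ with the function $f(1|\cdot)$.

**Theorem 6.** *Let $K=2$ and let $\varrho$ be any metric on $[0,1]$ that is continuous on $[0,1]^2$. For arbitrarily large $n$, there are classes $\mathcal F,\mathcal F'$ on a finite set $\mathcal X$ and a bijection $f\mapsto f'$ between them such that*
$$
\varrho(f(x),h(x))=\varrho(f'(x),h'(x))\quad\text{for all }f,h\in\mathcal F,\ x\in\mathcal X,
$$
*and yet*
$$
V_n(\mathcal F)\ge\frac{n^{1/8}}{C\log n}\,\big(1+V_n(\mathcal F')\big).
$$

Hence no quantity computed from the pointwise $\varrho$-distances between experts determines the regret up to logarithms. This applies in particular to the square-root metric.

## 6. Comparison with skeleton aggregation and with entropy bounds

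Skeleton aggregation omits Step 2 and mixes the centres of the cells. The proof of Theorem 2(ii) shows that this suffices for the redundancy, as it does for the well-specified risk in [21]. Our bound on the regret needs the leaders. The price of misspecification is the passage from $\tau_d^2$ to $\tau_d$ in the same profile.

Table 1 compares Theorem 3 with the bounds based on one entropy. Dimensions and the corresponding sequential entropies agree up to logarithms and constant changes of scale.

**Table 1.** Exponent of $n$ in the upper bounds on $V_n$, ignoring logarithms.

| Regime | Entropy of $f$ [6] | Entropy of $\sqrt f$ [11] | Theorem 3 |
|---|---|---|---|
| $p\le2$ | $r/(r+1)$ | $p/(p+2)$ | $p/(p+2)$ |
| $p>2$, $r=p/2$ | $p/(p+2)$ | $1-1/p$ | $p/(p+2)$ |
| $p>2$, $p/2<r<p$ | $r/(r+1)$ | $1-1/p$ | $1-\dfrac1{r+2-2r/p}$ |
| $p>2$, $r=p$ | $p/(p+1)$ | $1-1/p$ | $1-1/p$ |

In the third row, our exponent is strictly smaller than both earlier ones. For $r=3$ and $p=4$, it is $5/7$, while both of them equal $3/4$. As $r$ runs from $p/2$ to $p$, the exponent $\kappa$ takes every value between the lower and upper exponents of [11]. So their gap cannot be closed in terms of $p$ alone.

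## 7. Historical remarks and relation to earlier work

Without side information, the minimax regret is the logarithm of Shtarkov's sum [22]. Liu, Attias and Roy [13] extended this exact formula to adversarial contexts. It is a supremum of sums of maximal likelihoods over all $K^n$ sequences, and it leaves open how the value depends on the geometry of the class.

Opper and Haussler [16] and Cesa-Bianchi and Lugosi [8] bounded the regret through entropies of log-likelihoods. The two-level method of [8] is named in [21] as the inspiration for aggregation of leaders, so the present argument returns that method to its original loss. Bounds through sequential entropy were given in [19] and improved in [6, 9, 23]. The closest work is [11], from which we take the square-root parametrization. For square-root entropy of polynomial growth, the rates for $p\le2$ in Theorem 3 are due to [11], up to logarithms. The redundancy bound follows the scheme of Yang and Barron [25].

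Mourtada [15] characterized the regret of Gaussian location families by covering numbers and local widths. There, one metric suffices. The recent papers [14, 24] treat logarithmic loss with smoothed or i.i.d. contexts, whereas our contexts are unrestricted.

Several tools are borrowed.

- Nets obtained by correcting an online algorithm come from [5, 12, 20], as does the use of repeated contexts in lower bounds.
- Random corrections, which remove the horizon from the size of a net, come from Alon et al. [2] and Block, Dagan and Rakhlin [7]. Lemma 10 is a version of their fractional covers with exponential control of the errors.
- Chaining with relative entropies appears in [4], and a chaining forecaster for square loss in [10].
- Stopping a chain at a point-dependent depth and finishing with a bracket is Ossiander's device [17].

The new elements are the block complexities and the proof that they control every link of such a chain. We do not obtain a characterization up to constants, and the forecaster is not computationally efficient.

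## 8. Proofs of Theorems 2–4

We begin with three lemmas. Lemmas 7 and 9 are proved in the Appendix.

**Lemma 7.** *For $0\le a<b\le1$ and $m\ge1$, put $\mu=\min\{m\Delta,\sqrt m\,\Delta/\sigma\}$. Then*
$$
\tfrac18\min\{1,\mu\}\le\rho_m(a,b)\le\sqrt2\min\{1,\mu\}.
$$
*Moreover, $\rho_m(a,b)\le m\Delta$ and $\rho_m(a,b)\le\sqrt m\,H$, where*
$$
H^2=(\sqrt b-\sqrt a)^2+(\sqrt{1-a}-\sqrt{1-b})^2 .
$$

**Lemma 8.** *Let $1\le A\le d\le n$ be integers and let $\gamma=\sqrt{2A/n}$. Suppose that $\mathcal F$ shatters a tree of depth $d$ whose nodes all satisfy*
$$
b-a\ge\gamma^2,\qquad \sqrt b-\sqrt a\ge\gamma\sqrt{A/d}.
$$
*Then $\tau_d\ge A/(8d)$.*

*Proof.* We have $m=\lfloor n/d\rfloor\ge n/(2d)$, so $m\Delta\ge A/d$. Since $\sigma\le\sqrt b$, also $\sqrt m\,\Delta/\sigma\ge\sqrt m(\sqrt b-\sqrt a)\ge A/d$. Apply Lemma 7. ∎

**Lemma 9.** *Let $\mathcal G$ be a nonempty class of $[0,1]$-valued functions with $\operatorname{sfat}_\gamma(\mathcal G)<A$. There is a set $\mathcal C$ of at most $(1+N(1+1/\gamma))^A$ predictors, with values in $[0,1]$, that has the following property. For all $h\in\mathcal G$ and $z_1,\dots,z_N$, some $c\in\mathcal C$ satisfies $|c_i-h(z_i)|\le\gamma$ for all $i$. It can be chosen so that its $i$th output depends only on $h$ and $z_1,\dots,z_i$.*

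Since $\sqrt b-\sqrt a\ge\gamma$ implies $b-a\ge\gamma^2$, Lemma 8 with $d=A\le n$ gives
$$
A>8\Psi_n\ \text{ or }\ A>64\Phi_n\quad\Longrightarrow\quad\operatorname{sfat}_\gamma(\sqrt{\mathcal F})<A. \tag{4}
$$
In either case, Lemma 9 supplies a set $\mathcal C$ satisfying (1), with $\log|\mathcal C|\le CA\log(Kn)$.

For a positive array $w$ define
$$
L(w)=\sum_{t=1}^n\Big[\log w_{(t,y_t)}+1-\sum_{y}w_{(t,y)}\Big].
$$
The inequality $\log s\le s-1$ gives
$$
\log P_w\ge L(w). \tag{5}
$$

**Proof of Theorem 2.** The lower bounds follow from Theorem 5, since $\log(1+\tau)\ge\tau\log2$ on $[0,1]$.

Take $A=\lfloor8\Psi_n\rfloor+1$ for (i) and $A=\lfloor64\Phi_n\rfloor+1$ for (ii). If $A>n$, the uniform forecaster has regret at most $n\log K\le KA$. So assume $A\le n$. Then (i) follows from Theorem 1.

For (ii), mix uniformly over $c\in\mathcal C$ the forecasters $P_g$ with $g_i=(c_i+\gamma)^2$. Let $f$ generate the letters, and choose $c$ as in the last sentence of Lemma 9. The entries of $g$ in round $t$ are then determined before $Y_t$ is drawn, and $0\le\sqrt{g_i}-\sqrt{f_i}\le2\gamma$. Hence
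$$
\mathbb E[\log P_f-L(g)]=\mathbb E\sum_i\Big(f_i\log\frac{f_i}{g_i}-f_i+g_i\Big)\le\mathbb E\sum_i\frac{(f_i-g_i)^2}{g_i}\le16\gamma^2N=32KA .
$$
By (5), the redundancy is at most $\log|\mathcal C|+32KA$. ∎

**Proof of Theorem 3.** Take a shattered tree of depth $d\le n$ with $\rho_m\ge\tau>0$ at all nodes, where $m=\lfloor n/d\rfloor$. By Lemma 7, every node has $\Delta\ge\tau/m$. Therefore $\tau\le m(B/d)^{1/r}$.

Also, at every node one of the two differences in $H$ is at least $\tau/\sqrt{2m}$. If it is the second, replace the letter of the node by the other letter, replace $(a,b)$ by $(1-b,1-a)$, and swap the subtrees. Taking square roots gives a tree shattered by $\sqrt{\mathcal F}$, so $\tau\le\sqrt{2m}\,(B/d)^{1/p}$. Thus
$$
d\tau_d\le C'\min\{d,\ nd^{-1/r},\ \sqrt n\,d^{1/2-1/p}\},\qquad d\tau_d^2\le C'\min\{d,\ nd^{-2/p}\}.
$$
The second bound is at most $C'n^{p/(p+2)}$. For $p\le2$, so is the first.

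For $p>2$, put $\zeta=1/r-1/p$, so that $0\le2\zeta\le1/r$. The term $nd^{-1/r}$ decreases in $d$, and $\sqrt n\,d^{1/2-1/p}$ increases. They meet at $d_0=n^{1/(1+2\zeta)}$, where both equal $n^\kappa$. Theorem 2 now gives the upper bounds.

For the example, let $\mathcal X=\{1,2,\dots\}$, and let $\mathcal F_{r,p}$ consist of all experts with $f(1|j)\in\{a_j,b_j\}$, where
$$
a_j=\tfrac14j^{-2\zeta},\qquad b_j=a_j+\tfrac14j^{-1/r}\le2a_j .
$$
Each context admits only two values, so it occurs at most once on any path of a shattered tree. At context $j$, the gap is at most $j^{-1/r}$ for $\mathcal F$ and at most $j^{-1/p}$ for $\sqrt{\mathcal F}$. So the assumptions hold.

The tree that asks the contexts $1,\dots,d$ in turn, with thresholds $a_j,b_j$, is shattered. Its nodes have $\Delta\ge d^{-1/r}/4$ and $\Delta/\sigma\ge d^{-1/p}/3$. Take $d=\lceil d_0\rceil\le n$, and note that $d_0\ge n^\kappa$ because $2\zeta\le1/r$. Lemma 7 gives $\Psi_n\ge n^\kappa/C'$. ∎

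**Proof of Theorem 4.** On a tree whose labels depend only on the level, the adversary used for $V_n$ in Theorem 5 has a fixed context sequence. This gives the lower bound.

For the upper bound, restrict $\mathcal F$ to the $n$ given contexts. By Theorem 2, it suffices to show that the restricted class has $\Psi_n\le C(1+\Psi_n^{\rm fix}(\mathcal F))\log^2(Kn)$.

We use the following bound of Alon, Ben-David, Cesa-Bianchi and Haussler [1]; see [3, Theorem 12.8]. Consider a class of $[0,M]$-valued functions on at most $N$ points. If $d'$ is the largest size of a set that it shatters with gaps at least $\varepsilon/2$, then it has an $\varepsilon$-cover in the supremum norm of log-cardinality at most $C(1+d')\log^2(2+NM/\varepsilon)$.

Take a shattered tree of depth $d\le n$ with $\rho_m\ge\tau$ at all nodes, where $m=\lfloor n/d\rfloor$. We may assume $\tau\ge1/n$, since otherwise $d\tau\le1$. Define
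$$
\varphi(\theta)=\int_0^\theta\min\Big\{m,\sqrt{\frac m{s(1-s)}}\Big\}\,ds\le\pi\sqrt n .
$$
In the notation of Lemma 7, $\mu\le\varphi(b)-\varphi(a)\le2\mu$. For the second inequality, note that the concave function $s(1-s)$ dominates a tent of height $\sigma^2$ over $[a,b]$. Hence $\rho_m(a,b)$ and $\min\{1,\varphi(b)-\varphi(a)\}$ agree up to constants.

The $2^d$ functions $\varphi\circ f_\xi$ are therefore pairwise $\tau/C$-separated in the supremum norm. By the quoted bound, $\varphi\circ\mathcal F$ shatters a set of $d'$ points with gaps at least $\tau/C$, where $d\le C(1+d')\log^2(Kn)$. Passing to a subset, we may assume $d'\le d$. Since $\rho_m$ is nondecreasing in $m$, we get $\Psi_n^{\rm fix}\ge d'\tau/C$. The claim follows. ∎

## 9. Proof of Theorem 1

The nets of Lemma 9 would cost an extra logarithm at every link. Inside a cell we therefore use the following priors, constructed in the Appendix.

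**Lemma 10.** *Let $\mathcal H$ be a nonempty class of $[-1,1]$-valued functions, and let $k,A\ge1$ be integers. Suppose that $\operatorname{sfat}_{2^{-j}}(\mathcal H)\le A4^j$ for $0\le j\le k$, and that $D=A4^k\le N$. There is a distribution $\pi$ on a countable family of $[-1,1]$-valued predictors with the following property. For every $h\in\mathcal H$ and every sequence $(z_i)$ of length at most $N$, there is a distribution $Q$ with $\operatorname{KL}(Q\|\pi)\le33D$ under which the errors $\varepsilon_i=2^k|v_i-h(z_i)|$ satisfy*
$$
\mathbb E_Q\sum_i\exp(\varepsilon_i)\le112N,\qquad \max_i\varepsilon_i\le\log(4N)+4\quad\text{almost surely.}
$$

**Construction of $\mathcal C$ and $\pi_k$.** The set $\mathcal C$ is given by (4) and Lemma 9.

For $1\le k\le k^*$, consider triples $(x,y,c)$ with $24\cdot2^k\gamma\le c\le1$. Let $\mathcal H_k$ consist of the functions
$$
h_f(x,y,c)=\text{the projection of }\frac{\sqrt{f(y|x)}-c}\gamma\text{ onto }[-1,1],\qquad f\in\mathcal F .
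$$
The definition of $k^*$ gives $A4^k\le n$.

Suppose that $\mathcal H_k$ shatters a tree of depth $d=A4^j$ with gaps at least $2^{-j}$, where $j\le k$. Each node has thresholds $-1\le\alpha<\alpha'\le1$. Replacing them by $a=(c+\gamma\alpha)^2$ and $b=(c+\gamma\alpha')^2$ gives a tree shattered by $\mathcal F$. Its nodes satisfy
$$
\sqrt b-\sqrt a\ge\gamma2^{-j}=\gamma\sqrt{A/d},\qquad b-a\ge2\gamma2^{-j}(c-\gamma)\ge\gamma^2 .
$$
Lemma 8 would then give $\Psi_n\ge A/8$, contrary to the choice of $A$. So Lemma 10 applies to $\mathcal H_k$, and it defines $\pi_k$.

**The chain.** Fix the contexts, the letters, an expert $f$, and a centre $c$ satisfying (1). Put $h_i=(\sqrt{f_i}-c_i)/\gamma\in[-1,1]$.

Let $Q_k$ be given by Lemma 10 for $h_f$ and the subsequence of queries with $k_i\ge k$. Draw $v^k\sim Q_k$ independently for $1\le k\le k^*$. Write $\varepsilon_{k,i}=2^k|v_i^k-h_i|$ for $0\le k\le k_i$. Since $\varepsilon_{0,i}\le1$, the two error bounds of Lemma 10 also hold for $k=0$.

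The links (2) telescope:
$$
w_i:=g_i\exp\Big(\sum_{k=1}^{k^*}4^{-k}\theta_{k,i}\Big)=\big(c_i+\beta_i+\gamma v_i^{k_i}\big)^2 .
$$

**The end of the chain.** Almost surely, $\gamma|v_i^{k_i}-h_i|\le\beta_i$. Hence $w_i\ge f_i$. Using $\beta_i\le2\gamma$ and $c_i<48\cdot2^{k_i}\gamma$, we also get
$$
w_i-f_i\le2\beta_i(2c_i+4\gamma)\le(192\Lambda+16)\gamma^2 .
$$
Since $N\gamma^2=2KA$,
$$
\log P_f\le\sum_t\log w_{(t,y_t)}=L(w)+\sum_i(w_i-f_i)\le L(w)+CKA\Lambda . \tag{6}
$$

**Separating the links.** For an array $\theta$, put
$$
\ell(\theta)=\sum_t\theta_{(t,y_t)}-\sum_ig_i\theta_i,\qquad R(\theta)=\sum_ig_i\big(e^{\theta_i}-1-\theta_i\big)\ge0 .
$$
Then $\ell$ is linear, and $L(ge^\theta)=L(g)+\ell(\theta)-R(\theta)$. Apply this identity first to $\sum_k4^{-k}\theta_k$ and then to each $\theta_k$. This gives
$$
L(w)\le\Big(1-\sum_{k=1}^{k^*}4^{-k}\Big)L(g)+\sum_{k=1}^{k^*}4^{-k}L(ge^{\theta_k})+\sum_{k=1}^{k^*}4^{-k}R(\theta_k). \tag{7}
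$$

**The remainders.** Fix $1\le k\le k_i$, and put $\bar\varepsilon=\max\{\varepsilon_{k,i},\varepsilon_{k-1,i}\}$. Then $|v_i^k-v_i^{k-1}|\le3\cdot2^{-k}\bar\varepsilon$. The numerator and the denominator in (2) are at least $c_i/2$, so
$$
|\theta_{k,i}|\le\eta\bar\varepsilon,\qquad\text{where }\ \eta=\frac{12\cdot2^k\gamma}{c_i}\le\frac12 .
$$
This is the reason for stopping the chain at $k_i$. It follows that
$$
e^{\theta_{k,i}}-1-\theta_{k,i}\le\tfrac12\eta^2\bar\varepsilon^2e^{\bar\varepsilon/2}\le2\eta^2e^{\bar\varepsilon}.
$$
As $g_i\le2c_i^2$, query $i$ contributes at most $576\gamma^2e^{\bar\varepsilon}$ to $4^{-k}R(\theta_k)$. Lemma 10 therefore yields
$$
\mathbb E\,4^{-k}R(\theta_k)\le576\gamma^2\cdot224N\le CKA. \tag{8}
$$

**The leader.** By (3) and (5), $L(g)\le\log\tilde P_c+\log2$.

The pair $(v^k,v^{k-1})$ has relative entropy at most $42A4^k$ with respect to $\pi_k\otimes\pi_{k-1}$. Use (3), (5) and the inequality $\mathbb E_QZ\le\log\mathbb E_\pi e^Z+\operatorname{KL}(Q\|\pi)$. They give
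$$
\mathbb E\,L(ge^{\theta_k})\le\log\tilde P_c+(k+1)\log2+42A4^k .
$$
In (7), the coefficients of the terms $L(\cdot)$ are nonnegative and sum to one. Taking expectations in (6) and (7), and using (8), we obtain
$$
\log P_f\le\log\tilde P_c+CKA\,(k^*+\Lambda).
$$
Finally, $k^*\le\log_2n$ and $\log\tilde P_c\le\log\tilde P+\log|\mathcal C|$, where $\log|\mathcal C|\le CA\log(Kn)$. This proves Theorem 1. ∎

## 10. Proofs of the lower bounds

**Proof of Theorem 5.** Put $m=\lfloor n/d\rfloor$. The binomial family has monotone likelihood ratio. So each node has an integer $l$ for which the nondecreasing function $T(\theta)=\mathbb P(\operatorname{Bin}(m,\theta)\ge l)$ satisfies
$$
T(b)-T(a)=\rho_m(a,b)\ge\tau .
$$
Divide the first $dm$ rounds into $d$ blocks of length $m$. In each block, the context of the current node is repeated. The *test* at the node succeeds if the node's letter occurs at least $l$ times in the block. In the rounds after $dm$, use any fixed context.

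*Regret.* Move up the tree when the test succeeds, and down otherwise. The contexts are now functions of the earlier letters. Thus the forecaster and each expert define distributions $\hat P$ and $P_f$ on $\mathcal Y^n$.

Let $E_\xi$ be the event that the path taken is $\xi$. By monotonicity, $P_{f_\xi}(E_\xi)$ is at least the product, along $\xi$, of $T(b)$ for each step up and $1-T(a)$ for each step down. At every node these two factors sum to at least $1+\tau$. Summing from the bottom of the tree gives
$$
\sum_\xi P_{f_\xi}(E_\xi)\ge(1+\tau)^d .
$$
A forecaster with regret at most $R$ has $P_f\le e^R\hat P$ for all $f$. The events $E_\xi$ are disjoint, so $e^R\ge(1+\tau)^d$.

*Redundancy.* Draw $\xi$ uniformly, present the contexts along $\xi$, and draw the letters from $f_\xi$. The rounds after $dm$ contribute a nonnegative amount, so we discard them.

Let $U_s$ be the indicator that the test in block $s$ succeeds, minus $(T(a)+T(b))/2$. Then $|U_s|\le1$ and $\mathbb E[\xi_sU_s\mid\xi]\ge\tau/2$.

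Put $\eta=\tau/4$, and define a second law for $\xi$ and the letters. For $s=1,\dots,d$, draw the letters of block $s$ from the forecaster, at the node given by $\xi_1,\dots,\xi_{s-1}$. Then choose the sign $\xi_s$ with probability $(1+\eta\xi_sU_s)/2$. The relative entropy of the first law with respect to the second is nonnegative. Therefore the average redundancy is at least
$$
\sum_{s=1}^d\mathbb E\log(1+\eta\xi_sU_s)\ge d\Big(\frac{\eta\tau}2-\eta^2\Big)=\frac{d\tau^2}{16}.
$$
Here we used $\log(1+u)\ge u-u^2$ for $|u|\le1/2$. ∎

**Proof of Theorem 6.** By the intermediate value theorem, there are arbitrarily small $\alpha_0,\alpha_1\in(0,1/4]$ with
$$
\varrho(0,\alpha_0)=\varrho(\tfrac12,\tfrac12+\alpha_1).
$$
On a set of $M$ contexts, let $\mathcal G_0=\{0,\alpha_0\}^M$ and $\mathcal G_1=\{\frac12,\frac12+\alpha_1\}^M$. The obvious bijection preserves all pointwise distances. Put $\alpha=\min\{\alpha_0,\alpha_1\}$.

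Suppose first that $\max\{\alpha_0,\alpha_1\}\ge\alpha^{3/4}$. Take $M=n=\lceil\alpha^{-2}\rceil$. Then $\Psi_n(\mathcal G_j)=n\alpha_j\ge1$: the upper bound follows from $\rho_m\le m\Delta$, and it is attained at $d=n$. The two complexities differ by a factor of at least $\alpha^{-1/4}\ge n^{1/8}/C$.

Otherwise both numbers lie in $[\alpha,\alpha^{3/4}]$. Take $M=\lceil1/\alpha_0\rceil$ and $n=M^2$. Then
$$
\Psi_n(\mathcal G_0)\ge M\big(1-(1-\alpha_0)^M\big)\ge M/2 .
$$
Trees shattered by $\mathcal G_1$ have depth at most $M$, and their nodes have $\sigma^2\ge3/16$. Lemma 7 gives
$$
\Psi_n(\mathcal G_1)\le C\alpha_1\sqrt{nM}\le CM\alpha^{1/4}.
$$
Here $M\alpha^{1/4}\ge1$, and $\alpha^{-1/4}\ge n^{1/8}/C$ because $n\le4\alpha^{-2}$.

In both cases $n$ tends to infinity as $\alpha_0,\alpha_1\to0$, and Theorem 2(i) gives the assertion. ∎

## Appendix

**Proof of Lemma 7.** Coupling the tosses gives $\rho_m\le m\Delta$. Total variation is at most the Hellinger distance, whose square is subadditive under products. This gives $\rho_m\le\sqrt m\,H$. Since $\sigma^2\le\min\{b,1-a\}$, we have $H^2\le\Delta^2/b+\Delta^2/(1-a)\le2\Delta^2/\sigma^2$. The upper bounds follow.

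For the lower bound, put
$$
u=\tfrac12\min\Big\{1,\frac1{\sigma\sqrt m},\frac1{m\Delta}\Big\},\qquad \chi(\theta)=1-\theta+\theta e^{\mathrm iu}.
$$
Then $\chi(\theta)^m$ is the characteristic function of $\operatorname{Bin}(m,\theta)$ at $u$. Hence
$$
2\rho_m(a,b)\ge|\chi(b)^m-\chi(a)^m|=m\,|e^{\mathrm iu}-1|\,\Big|\int_a^b\chi(\theta)^{m-1}d\theta\Big| .
$$
On $[a,b]$ we have $1\ge|\chi|^2\ge1-\sigma^2u^2\ge15/16$. Therefore $|\chi|^{m-1}\ge1-m\sigma^2u^2\ge3/4$.

The argument of $\chi^{m-1}$ varies over $[a,b]$ by at most $\frac{16}{15}m\Delta u<0.54$. So the integral has modulus at least $\frac34\Delta\cos(0.27)$. Also $|e^{\mathrm iu}-1|\ge0.98u$. Thus $\rho_m\ge m\Delta u/4=\frac18\min\{1,\mu\}$. ∎

Both kinds of net use the following standard step.

**Lemma 11.** *Let $\mathcal G$ be a nonempty class with values in a compact interval $I$ and with $\operatorname{sfat}_\gamma(\mathcal G)<\infty$. For every $z$ there is $s\in I$ such that both*
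$$
\{h\in\mathcal G:h(z)\ge s+\gamma\}\quad\text{and}\quad\{h\in\mathcal G:h(z)\le s-\gamma\}
$$
*have strictly smaller dimension $\operatorname{sfat}_\gamma$ than $\mathcal G$.*

*Proof.* Let $s^+$ be the supremum of those $b$ for which $\{h:h(z)\ge b\}$ has the same dimension as $\mathcal G$. Let $s^-$ be the infimum of those $a$ for which $\{h:h(z)\le a\}$ does. Both lie in $I$. If $s^+-s^->\gamma$, two such subclasses could be joined under a root at $z$ to give a deeper shattered tree. So $s^+-s^-\le\gamma$, and $s=(s^++s^-)/2$ works. ∎

**Proof of Lemma 9.** Let $\Gamma=\gamma\mathbb Z\cap[0,1]$. A predictor is specified by a word $\omega\in(\Gamma\cup\{*\})^N$ with fewer than $A$ symbols different from $*$. There are at most $(1+N|\Gamma|)^A$ such words.

The predictor keeps a subclass, initially $\mathcal G$. At step $i$, it takes the number $s$ that Lemma 11 gives for this subclass and $z_i$. If $\omega_i=*$, it outputs $s$. Otherwise it outputs $\omega_i$ and passes to the subclass in Lemma 11 that lies on the same side of $s$ as $\omega_i$. If that subclass is empty or $\omega_i=s$, it keeps its current subclass.

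Given $h$, put $\omega_i=*$ when $|h(z_i)-s|\le\gamma$. Otherwise let $\omega_i$ be the largest element of $\Gamma$ not exceeding $h(z_i)$, which lies on the same side of $s$ as $h(z_i)$. Then $h$ stays in the subclass, and each correction lowers its dimension. So there are fewer than $A$ corrections, and all errors are at most $\gamma$. ∎

**Proof of Lemma 10.** *A prediction for all scales.* Fix a nonempty subclass $\mathcal G\subseteq\mathcal H$ and a point $z$. For $0\le j\le k$, let $s_j$ be given by Lemma 11 at scale $2^{-j}$, and put
$$
J_j=[s_j-2^{1-j},\ s_j+2^{1-j}].
$$
Let $l\le k$ be the largest index with $J_0\cap\dots\cap J_l\ne\emptyset$. Choose a point $\bar s=\bar s(\mathcal G,z)$ in this intersection, so that $|\bar s|\le3$. For an integer $\nu$ put
$$
\mathcal G_\nu=\{h\in\mathcal G:\ |h(z)-\bar s-\nu2^{-k}|\le2^{-k-1}\}.
$$
We claim that if $|\nu|\ge5$ and $\mathcal G_\nu\ne\emptyset$, then some $j\in\{0,\dots,k\}$ satisfies
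$$
\operatorname{sfat}_{2^{-j}}(\mathcal G_\nu)<\operatorname{sfat}_{2^{-j}}(\mathcal G)\quad\text{and}\quad|\nu|\le8\cdot2^{k-j}. \tag{9}
$$
Indeed, $|\nu|\le4\cdot2^k$. So there is $j'\in\{1,\dots,k\}$ with $4\cdot2^{k-j'}<|\nu|\le8\cdot2^{k-j'}$.

Suppose that $\bar s+\nu2^{-k}$ belonged to all of $J_0,\dots,J_{j'}$. Then $l\ge j'$, so both this point and $\bar s$ would lie in $J_{j'}$. This would force $|\nu|\le4\cdot2^{k-j'}$. Hence the point lies outside some $J_j$ with $j\le j'$. The class $\mathcal G_\nu$ is then contained in one of the two subclasses of Lemma 11 at scale $2^{-j}$, which proves (9).

*The prior.* A predictor is specified by a word $\omega\in\mathbb Z^N$. It keeps a subclass $\mathcal G$, initially $\mathcal H$. At step $i$, it outputs the projection of $\bar s(\mathcal G,z_i)+\omega_i2^{-k}$ onto $[-1,1]$. If $\omega_i\ne0$ and $\mathcal G_{\omega_i}\neq\emptyset$, it then replaces $\mathcal G$ by $\mathcal G_{\omega_i}$.

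Put $\lambda=D/(4N)\le1/4$. Under $\pi$ the symbols are independent, and each $\nu\ne0$ has probability $\lambda e^{-|\nu|}$. The symbol $0$ then has probability at least $1-1.2\lambda\ge e^{-3\lambda}$.

*The distribution $Q$.* Given $h$ and $(z_i)$, generate the word one symbol at a time. At step $i$, let $\nu_i$ be an integer nearest to $2^k(h(z_i)-\bar s)$, and put
$$
q_i=0\quad\text{if }|\nu_i|\le4,\qquad q_i=\min\{1,\lambda e^{|\nu_i|}\}\quad\text{otherwise.}
$$
Set $\omega_i=\nu_i$ with probability $q_i$, and $\omega_i=0$ otherwise. Symbols beyond the end of the sequence are drawn from $\pi$ and play no role in the sums below.

The function $h$ always stays in the subclass. Charge each correction to an index $j$ given by (9). The index $j$ is charged at most $A4^j$ times, so
$$
\sum_i|\omega_i|\le\sum_{j=0}^k8\cdot2^{k-j}A4^j\le16D. \tag{10}
$$
The conditional relative entropy at step $i$ is at most
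$$
q_i\log\frac{q_i}{\lambda e^{-|\nu_i|}}+3\l\le2q_i|\nu_i|+3\lambda .
$$
By the chain rule and (10), $\operatorname{KL}(Q\|\pi)\le32D+3\lambda N\le33D$.

*The errors.* If $|\nu_i|\le4$ or $\omega_i\ne0$, then $\varepsilon_i\le4.5$. In the remaining case, $q_i<1$. Then $e^{|\nu_i|}=q_i/\lambda<4N$ and $\varepsilon_i\le|\nu_i|+\frac12$. This proves the uniform bound.

By (10), there are at most $16D/5$ corrections, so $\mathbb E_Q\sum_iq_i\le16D/5$. Therefore
$$
\mathbb E_Q\sum_i\exp(\varepsilon_i)\le e^{4.5}N+e^{1/2}\,\frac{16D}{5\lambda}\le112N. \qquad∎
$$

## References

[1] Alon, N., Ben-David, S., Cesa-Bianchi, N. and Haussler, D. (1997). Scale-sensitive dimensions, uniform convergence, and learnability. *J. ACM* **44** 615–631.

[2] Alon, N., Ben-Eliezer, O., Dagan, Y., Moran, S., Naor, M. and Yogev, E. (2021). Adversarial laws of large numbers and optimal regret in online classification. In *STOC*.

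[3] Anthony, M. and Bartlett, P.L. (1999). *Neural Network Learning: Theoretical Foundations*. Cambridge Univ. Press.

[4] Audibert, J.-Y. and Bousquet, O. (2007). Combining PAC-Bayesian and generic chaining bounds. *J. Mach. Learn. Res.* **8** 863–889.

[5] Ben-David, S., Pál, D. and Shalev-Shwartz, S. (2009). Agnostic online learning. In *COLT*.

[6] Bilodeau, B., Foster, D.J. and Roy, D.M. (2020). Tight bounds on minimax regret under logarithmic loss via self-concordance. In *ICML*. arXiv:2007.01160.

[7] Block, A., Dagan, Y. and Rakhlin, A. (2021). Majorizing measures, sequential complexities, and online learning. In *COLT*.

[8] Cesa-Bianchi, N. and Lugosi, G. (2001). Worst-case bounds for the logarithmic loss of predictors. *Mach. Learn.* **43** 247–264.

[9] Foster, D.J., Kale, S., Luo, H., Mohri, M. and Sridharan, K. (2018). Logistic regression: The importance of being improper. In *COLT*.

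[10] Gaillard, P. and Gerchinovitz, S. (2015). A chaining algorithm for online nonparametric regression. In *COLT*.

[11] Jia, Z., Polyanskiy, Y. and Rakhlin, A. (2025). On the minimax regret of sequential probability assignment via square-root entropy. arXiv:2503.17823.

[12] Littlestone, N. (1988). Learning quickly when irrelevant attributes abound: A new linear-threshold algorithm. *Mach. Learn.* **2** 285–318.

[13] Liu, Z., Attias, I. and Roy, D.M. (2024). Sequential probability assignment with contexts: Minimax regret, contextual Shtarkov sums, and contextual normalized maximum likelihood. In *NeurIPS*.

[14] Liu, Z. and Roy, D.M. (2026). Sequential probability assignment against smoothed adversaries with unknown base measure. arXiv:2611.25514.

[15] Mourtada, J. (2023). Universal coding, intrinsic volumes, and metric complexity. arXiv:2303.07279.

[16] Opper, M. and Haussler, D. (1999). Worst case prediction over sequences under log loss. In *The Mathematics of Information Coding, Extraction and Distribution* 81–90. Springer.

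[17] Ossiander, M. (1987). A central limit theorem under metric entropy with $L_2$ bracketing. *Ann. Probab.* **15** 897–919.

[18] Rakhlin, A. and Sridharan, K. (2014). Online non-parametric regression. In *COLT*.

[19] Rakhlin, A. and Sridharan, K. (2015). Sequential probability assignment with binary alphabets and large classes of experts. arXiv:1501.07340.

[20] Rakhlin, A., Sridharan, K. and Tewari, A. (2015). Online learning via sequential complexities. *J. Mach. Learn. Res.* **16** 155–186.

[21] Rakhlin, A., Sridharan, K. and Tsybakov, A.B. (2017). Empirical entropy, minimax regret and minimax risk. *Bernoulli* **23** 789–824.

[22] Shtarkov, Y.M. (1987). Universal sequential coding of single messages. *Probl. Inf. Transm.* **23** 175–186.

[23] Wu, C., Heidari, M., Grama, A. and Szpankowski, W. (2022). Precise regret bounds for log-loss via a truncated Bayesian algorithm. arXiv:2205.03728.

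[24] Wu, C. and Szpankowski, W. (2026). Tight stochastic sequential covers for general VC classes with unknown i.i.d. features. arXiv:2611.00788.

[25] Yang, Y. and Barron, A. (1999). Information-theoretic determination of minimax rates of convergence. *Ann. Statist.* **27** 1564–1599.
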